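\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\su}{\mathsf u}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[The $q$-Onsager algebra at roots of unity]{Divided polynomials and the defining relations\\ of the $q$-Onsager algebra at roots of unity}
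\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The specialization of the $q$-Onsager algebra with divided polynomials is determined for every root of unity $q\neq\pm1$ and all values of the parameters. A basis and a finite set of defining relations are obtained. After a correction by terms of lower degree, the divided polynomials satisfy the ordinary Dolan--Grady relations, and the specialization is a smash product with the algebra defined by these relations. The presentation conjectured by Baseilhac, Gainutdinov and Vu is shown to fail at every such root of unity. The proofs rest on a presentation of Lusztig's integral form of $U_q^+(\widehat{sl_2})$ by the higher-order $q$-Serre relations.
\end{abstract}

\maketitle

\section{Introduction}
The $q$-Onsager algebra $O_q$ \cite{T1,B} has two generators $W_0,W_1$, subject to the $q$-Dolan--Grady relations
\begin{equation}\label{qDG}
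\bigl[W_i,\bigl[W_i,[W_i,W_j]_q\bigr]_{q^{-1}}\bigr]=-b_ic_i(q^2-q^{-2})^2\,[W_i,W_j],\qquad \{i,j\}=\{0,1\}.
\end{equation}
We take it over $\C(q)$. These relations hold for any tridiagonal pair whose eigenvalues, in a standard ordering, are $\theta^{(i)}_k=b_iq^{2k}+c_iq^{-2k}$. When $q$ tends to a root of unity the eigenvalues become periodic in $k$. Baseilhac, Gainutdinov and Vu \cite{BGV} (see also \cite{V}) used this to introduce cyclic tridiagonal pairs, together with analogues of Lusztig's divided powers.

\begin{defn}\label{def:spec}
Let $\zeta\in\C^\times$ be such that $\zeta^2$ has order $N\geq2$, for instance $\zeta=e^{\mathrm i\pi/N}$. Let $R\subset\C(q)$ be the ring of functions regular at $\zeta$, and let $b_i,c_i\in R$. The \emph{divided polynomials} are
\[
W_i^{[N]}=\frac{P_i(W_i)}{[N]!},\qquad\text{where}\quad P_i(x)=\prod_{t=0}^{N-1}\bigl(x-\theta^{(i)}_t|_{q=\zeta}\bigr).
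\]
Let $O_R\subset O_q$ be the $R$-subalgebra generated by the $W_i$ and $W_i^{[N]}$. The \emph{specialization} of $O_q$ at $\zeta$ is $O_\zeta=O_R/(q-\zeta)O_R$.
\end{defn}

The main theorems of \cite{BGV} concern matrices coming from tridiagonal pairs, with nondegenerate parameters that depend on $q$ in a prescribed way. They give mixed relations between the four operators. They also give a pair of relations, of degree $2N+1$ in $W_i^{[N]}$ and linear in $W_j^{[N]}$, which define the `$N$-Onsager algebra'. It is conjectured in \cite[Sections 1 and 4]{BGV} that these relations, with \eqref{qDG} and $P_i(W_i)=0$, define a specialization of $O_q$. Our aim is to decide this conjecture and to find a presentation of $O_\zeta$.

Our first result is a finite presentation of $O_\zeta$, for all $N\geq 2$ and all $b_i,c_i\in R$ (Theorem~\ref{thm:main}). It uses the generators $W_i$ and
\begin{equation}\label{Y}
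Y_i=\frac1{[N]!}\prod_{t=0}^{N-1}\bigl(W_i-\theta_t^{(i)}\bigr),
\end{equation}
in which the roots keep their dependence on $q$. The difference $W_i^{[N]}-Y_i$ is a polynomial in $W_i$ of degree less than $N$. This correction lowers the degree $2N+1$ to $3$: in $O_\zeta$ one has
\[
[Y_i,[Y_i,[Y_i,Y_j]]]=\kappa_i^2\,[Y_i,Y_j]
\]
for explicit scalars $\kappa_i$. These are the Dolan--Grady relations \cite{DG} of the classical Onsager algebra. We prove that $Y_0,Y_1$ satisfy no further relations, and that $O_\zeta$ is a smash product of a `small' subalgebra with the algebra they generate (Theorem~\ref{thm:smash}).

Our second result is that the conjecture of \cite{BGV} is false for every $N\geq2$. The algebra proposed there has exponential growth, so it cannot be obtained from any $R$-form of $O_q$ (Theorem~\ref{thm:false}).

Both results come from a basis and a presentation of a universal integral form of $O_q$ (Theorem~\ref{thm:int}). The hardest case is $b_i=c_i=0$. There we show that the higher-order $q$-Serre relations are defining relations for Lusztig's $\Z[q^{\pm1}]$-form of the positive part $U_q^+$ of $U_q(\widehat{sl_2})$ (Theorem~\ref{thm:U}).

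Let us relate this to earlier work. The higher-order $q$-Dolan--Grady relations were conjectured in \cite{BV}, proved in \cite{T3}, and extended to $\imath$quantum groups in terms of $\imath$divided powers in \cite{CLW}. What we add is their completeness over an integral ground ring. Bases and presentations of $O_q$ itself can be found in \cite{T2,BK,LW,Z}. Monomial bases of Lusztig's form of $U_q^+$, of the kind used below, are known from the Kronecker quiver \cite[Section 4]{LXZ}; we need them in an algebra given by generators and relations. For $b_i=c_i=0$ and $N>2$, Theorem~\ref{thm:smash} is due to Lusztig \cite[Chapter 35]{L}. For modified $\imath$quantum groups, a Frobenius homomorphism was constructed by Bao and Sale \cite{BSa}, and a splitting at roots of unity of odd order by Bao and Song \cite{BSo}. The latter is the closest precedent for our Dolan--Grady relations. For the De Concini--Kac version see \cite{SZ}. We know of no earlier presentation of $O_\zeta$.

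Section 2 introduces divided polynomials of all degrees and their relations. Section 3 treats the case $b_i=c_i=0$ and deduces the basis theorem. The presentation at a root of unity and its consequences are in Section 4. Section 5 deals with the conjecture of \cite{BGV}.

\medskip
\noindent{\bf Conventions:} Always $\{i,j\}=\{0,1\}$, and the index $i$ on $b,c,\theta,P$ is omitted when it is clear. We write $[X,Y]_q=qXY-q^{-1}YX$, $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $[n]!=[1]\cdots[n]$. For $k\in\Z$, the coefficient $\qb km=[k][k-1]\cdots[k-m+1]/[m]!$ lies in $\cA=\Z[q^{\pm1}]$. We put $K=\mathbb Q(q)$ and $\overline{m,n}=\{m,m+1,\dots,n\}$.

\section{Divided polynomials and higher-order relations}
In this Section the parameters are indeterminates, and the ground ring is
\[
\cR=\cA[(q-q^{-1})^{-1}][b_0,c_0,b_1,c_1].
\]
We define an $\cR$-algebra in which relations can be found by evaluating polynomials on the spectrum.

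\subsection{Polynomials with integral values}
For $k\in\Z$ let $\theta_k=bq^{2k}+cq^{-2k}$, so that
\begin{equation}\label{diff}
\theta_k-\theta_l=(q-q^{-1})\,[k-l]\,(bq^{k+l}-cq^{-k-l}).
\end{equation}
Write $f\ev k=f(\theta_k)$ and $f\ev{k,l}=f(\theta_k,\theta_l)$. Let $C$ be the $\cR$-algebra of all $f\in(K\otimes_\cA\cR)[x]$ such that $f\ev k\in\cR$ for every $k\in\Z$. Put
\[
\phi_{m,s}(x)=\frac1{[m]!}\prod_{t=0}^{m-1}(x-\theta_{s+t}),\qquad \phi_m=\phi_{m,0}.
\]

\begin{lem}\label{lem:C}
For each $s\in\Z$, the $\phi_{m,s}$ with $m\geq0$ form an $\cR$-basis of $C$. A polynomial $f\in(K\otimes\cR)[x,y]$ lies in $C\otimes C$ if and only if all $f\ev{k,l}$ lie in $\cR$.
\end{lem}
\begin{proof}
By \eqref{diff},
\begin{equation}\label{val}
\phi_{m,s}\ev k=(q-q^{-1})^m\qb{k-s}m\prod_{t=0}^{m-1}\bigl(bq^{k+s+t}-cq^{-k-s-t}\bigr)\in\cR.
\end{equation}
This vanishes for $s\leq k<s+m$. For $k=s+m$ it is a polynomial in $b$ with invertible leading coefficient. If $\sum\gamma_m\phi_{m,s}\in C$, evaluation at $k=s,s+1,\dots$ therefore gives $\gamma_0,\gamma_1,\ldots\in\cR$ in turn. For the second claim, apply the first to each variable.
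\end{proof}

An element of $C\otimes C$, or of a base change of it, is called \emph{monic of order $m$} if it has the form $\gamma\phi_m(x)+\sum_{r<m}\phi_r(x)\gamma_r(y)$ with $\gamma$ an invertible scalar.

\subsection{Higher-order relations}
Following \cite{BV}, set
\[
p_n(x,y)=(x-y)\prod_{s=1}^n\bigl(x^2-(q^{2s}+q^{-2s})xy+y^2+bc(q^{2s}-q^{-2s})^2\bigr).
\]
Then $p_n(x,\theta_l)=\prod_{|s|\leq n}(x-\theta_{l+s})$. The following polynomials are, up to normalization, those used in \cite{T3}:
\[
\Phi_{2n+1}=\frac{p_n(x,y)}{[2n+1]!},\qquad \Phi_{2n+2}=\frac{p_n(x,y)\,(x-q^{2n+2}y)}{[2n+2]!}\qquad(n\geq0).
\]
By \eqref{diff}, the product of $\theta_k-\theta_t$ over $m$ consecutive values of $t$ is divisible by $[m]!$. Also
\[
\theta_k-q^{2n+2}\theta_l=(\theta_k-\theta_{l+n+1})-cq^{-2l}(q-q^{-1})[2n+2].
\]
Hence $\Phi_m\in C\otimes C$ by Lemma~\ref{lem:C}, and $\Phi_m$ is monic of order $m$. Let $I_n$ be the span of the $\Phi_m\gamma(y)$ with $m>2n$ and $\gamma\in C$. It is a direct summand of $C\otimes C$, with complement spanned by the $\phi_m(x)\gamma(y)$, $m\leq2n$.

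\begin{lem}\label{lem:band}
Let $\Lambda=\C[b_0,c_0,b_1,c_1]$, an $\cR$-algebra through $q\mapsto\zeta$. If $f\in\Lambda\otimes(C\otimes C)$ and $f\ev{k,l}=0$ whenever $|k-l|\leq n$, then $f\in\Lambda\otimes I_n$.
\end{lem}
\begin{proof}
The elements of $I_n$ vanish at these points, so we may assume $f=\sum_{m\leq2n}\phi_m(x)\gamma_m(y)$. Fix $l$ and expand $\sum_m\gamma_m\ev l\phi_m$ in the $\phi_{m,l-n}$, $m\leq 2n$. By \eqref{val}, their values at $k\in\overline{l-n,l+n}$ form a triangular matrix with nonzero diagonal over the domain $\Lambda$. So $\gamma_m\ev l=0$ for all $m$ and $l$. The same triangularity gives $\gamma_m=0$.
\end{proof}

\begin{defn}
Let $C_i$ be a copy of $C$, with parameters $b_i,c_i$ and variable $W_i$. Put $W_i^{(n)}=\phi_n(W_i)$ and $(g\otimes g')\cdot_iv=g(W_i)\,v\,g'(W_i)$. The $\cR$-algebra $\cL$ is the free product of $C_0$ and $C_1$ modulo the relations
\begin{equation}\label{ho}
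I_n\cdot_iW_j^{(n)}=0\qquad(n\geq0).
\end{equation}
\end{defn}

The next statement is essentially Terwilliger's theorem \cite{T3}. We include a short proof which also covers $b_ic_i=0$.

\begin{lem}\label{lem:generic}
Let $\cR\to\mathbb F$ be a homomorphism to a field, injective on $\cA$. Then $\mathbb F\otimes\cL$ is the $\mathbb F$-algebra with generators $W_0,W_1$ and relations \eqref{qDG}.
\end{lem}
\begin{proof}
We have $\mathbb F\otimes C=\mathbb F[x]$, and \eqref{qDG} reads $p_1\cdot_iW_j=0$. Since $p_r$ divides $p_n$ for $r\leq n$, it suffices to deduce $p_n\cdot_iW_j^n=0$ for all $n$. Over $\cR$, divide $p_{n+1}(x,y)$ by $p_n(x,w)$ and then by $p_1(w,y)$. The remainder has degree at most $2n$ in $x$ and at most $2$ in $w$. It vanishes at $(x,w,y)=(\theta_k,\theta_{k'},\theta_l)$ whenever $|k-k'|\leq n$ and $|k'-l|\leq1$, so it is zero. Now let $x,w,y$ insert $W_i$ to the left of, between, and to the right of the two factors of $W_j^n\cdot W_j$, and use induction on $n$.
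\end{proof}

\section{A basis of the integral form}
In this Section we prove that $\cL$ is free over $\cR$. Most of the work concerns the case $b_i=c_i=0$, which we treat over $\cA$.

\subsection{The higher-order $q$-Serre relations}
Put $x^{(r)}=x^r/[r]!$ and $\Gamma=\bigoplus\cA\,x^{(r)}y^{(s)}$. Let $I_n^0$ be the ideal of those elements of $\Gamma$ that are divisible in $K[x,y]$ by $\prod_{|s|\leq n}(x-q^{2s}y)$. It is stable under $x\leftrightarrow y$. For a set $J$ of $m$ consecutive integers, the $q$-binomial theorem gives
\begin{equation}\label{Psi}
\Psi_J:=\frac1{[m]!}\prod_{s\in J}(x-q^{2s}y)=\sum_{t=0}^m(-1)^tq^{t(\min J+\max J)}x^{(m-t)}y^{(t)}.
\end{equation}
This element is monic of order $m$, and it lies in $I_n^0$ if $J\supset\overline{-n,n}$. So $\Gamma$ is the direct sum of $I_n^0$ and the span of the $x^{(r)}y^{(s)}$ with $r\leq2n$. Consequently, over $\cA$ and after any base change:
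\begin{equation}\label{gen}
\text{an ideal contained in $I_n^0$ with a monic element of each order $m>2n$ equals $I_n^0$.}
\end{equation}

Let $\cU$ be the free product of the two divided power algebras $\bigoplus_m\cA\,e_i^{(m)}$, modulo the relations $I_n^0\cdot_ie_j^{(n)}=0$. By \eqref{Psi} and \eqref{gen}, these are equivalent to the higher-order $q$-Serre relations of \cite[Chapter 7]{L}. At $b=c=0$ each $\Phi_m$ becomes some $\Psi_J$. Thus \eqref{gen} and Lemma~\ref{lem:generic} give
\begin{equation}\label{red}
\cL/(b_0,c_0,b_1,c_1)=\cU[(q-q^{-1})^{-1}],\qquad K\otimes\cU=U_q^+.
\end{equation}

Grade $\cU$ by $\deg e_0^{(m)}=(m,0)$ and $\deg e_1^{(n)}=(0,n)$. For $\nu=(m,n)$ put
\[
M_\nu=e_0^{(m)}e_1^{(n)},\qquad d(\nu)=m-n,\qquad|\nu|=m+n.
\]
The \emph{slope} of $\nu\neq0$ is $\mu(\nu)=m/(m+n)$. We apply $d$ and $\mu$ to homogeneous elements through their degrees. Call $\nu\neq0$ \emph{admissible} if it is a multiple of a root of $\widehat{sl_2}$, that is, if $m=n$ or $m-n$ divides $n$.

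A \emph{standard monomial} is a product $M_{\nu_1}\cdots M_{\nu_k}$ with admissible $\nu_s$ of strictly increasing slopes, except that the slope $1/2$ may be repeated, with weakly decreasing $|\nu_s|$. The standard monomials of degree $\nu$ correspond to the partitions of $\nu$ into positive roots. By the PBW theorem \cite{Da}, their number is $\dim(U_q^+)_\nu$.

\begin{thm}\label{thm:U}
The standard monomials form an $\cA$-basis of $\cU$. Hence $\cU$ is isomorphic to Lusztig's integral form of $U_q^+$.
\end{thm}

Let $D_\nu\subset\cU_\nu$ be spanned by the products $vv'$ of homogeneous elements of nonzero degrees with $\mu(v)<\mu(v')$. We shall prove, by induction on $|\nu|$, the statement
\[
S(\nu):\quad\text{$\cU_\nu/D_\nu$ is spanned by standard monomials whose factors all have the same slope.}
\]
For $m\neq n$ it says that $\cU_\nu/D_\nu$ is spanned by $M_\nu$ if $\nu$ is admissible, and is zero otherwise. The reduction to $S(\nu)$ is a Harder--Narasimhan argument, in the spirit of \cite{Re}.

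\begin{lem}\label{lem:HN}
If $S(\nu)$ holds for $|\nu|\leq a$, then Theorem~\ref{thm:U} holds in all degrees $\nu$ with $|\nu|\leq a$.
\end{lem}
\begin{proof}
Consider a product $v_1\cdots v_k$ of degree $(m,n)$, with $\deg v_s=(m_s,n_s)\neq0$. Attach to it the integer $\sum_{s<t}(n_sm_t-m_sn_t)$, which is at most $mn$. Merging two neighbours with $\mu(v_s)\geq\mu(v_{s+1})$ does not decrease this integer, so we may assume that the slopes increase strictly. Apply $S$ to each factor. We get standard monomials, plus products in which some factor has been split into two of increasing slopes. For the latter the integer is strictly larger. By descending induction, the standard monomials span $\cU_\nu$. Their number is $\dim K\otimes\cU_\nu$, so they form a basis.
\end{proof}

In the next two subsections we fix $\nu$ and assume $S$, hence also Theorem~\ref{thm:U}, in all smaller total degrees.

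\subsection{The degrees $\nu=(n,n)$}
Say that a sequence $z_0,\dots,z_n$ in an $\cA$-module has \emph{type $r$} if $\sum\gamma_tz_t=0$ whenever $\sum\gamma_tx^{(n-t)}y^{(t)}\in I_r^0$. Conditions of this kind on the rows and columns of an array also occur for the greedy elements of \cite{LLRZ}.

\begin{lem}\label{lem:row}
Let $n>2r$, and let $J\subset\overline{0,n}$ consist of $n-2r$ consecutive integers. A sequence of type $r$ that vanishes outside $J$ is zero.
\end{lem}
\begin{proof}
For $t_0\in J$ put $\ell(t)=\prod_{k\in J\setminus\{t_0\}}[t-k]/[t_0-k]$. Up to sign, $\ell(t)$ is a product of two $q$-binomial coefficients, so it lies in $\cA$. As a function of $t$, it is a $K$-linear combination of the $q^{ta}$ with $|a|\leq n-2r-1$ and $a\equiv n-1\pmod 2$. By \eqref{Psi}, $\sum_t(-1)^t\ell(t)x^{(n-t)}y^{(t)}$ is then a $K$-linear combination of elements $\Psi_{J'}$ with $J'\supset\overline{-r,r}$. So it lies in $I_r^0$. Since $\ell(t)=\delta_{t,t_0}$ on $J$, we get $z_{t_0}=0$.
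\end{proof}

\begin{prop}\label{prop:im}
$S(\nu)$ holds for $\nu=(n,n)$.
\end{prop}
\begin{proof}
For $r,t\in\overline{0,n}$ put
\[
X(r,t)=e_0^{(n-t)}e_1^{(r)}e_0^{(t)}e_1^{(n-r)}=M_{(n-t,r)}M_{(t,n-r)}.
\]
The defining relations of $\cU$ show that both $t\mapsto X(r,t)$ and $t\mapsto X(t,r)$ have type $r$. Let $D^+\subset\cU_\nu$ be spanned by the products $vv'$ of elements of nonzero degrees with $d(v)\leq0$.

\emph{Step 1: the $X(r,t)$ span $\cU_\nu/D^+$.} The module $\cU_\nu$ is spanned by products $vv'$ of two elements of nonzero degrees. We argue by induction on $d(v)>0$, and may assume that $v,v'$ are standard monomials. Suppose that $v$ has several factors, the first being $M_{\nu'}$. Either $d(\nu')\leq0$, or all factors of $v$ have positive $d$. In both cases $d(\nu')<d(v)$, so we cut $vv'$ after $M_{\nu'}$ and use induction. If $v'$ has several factors, we similarly cut before the last one. In the remaining case $vv'$ is some $X(r,t)$.

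\emph{Step 2: $\cU_\nu=D^++\cA M_\nu$.} Work modulo the right-hand side, where $X(r,t)=0$ for $r+t\geq n$. Suppose that the rows and columns of $X$ with index less than $r$ vanish. Then row $r$ and column $r$ vanish outside the range $r\leq t<n-r$. This range is empty if $n\leq 2r$, and otherwise Lemma~\ref{lem:row} applies. By induction $X=0$, and Step 1 gives the claim.

\emph{Step 3: $M_{(r,r)}$ and $M_{(n-r,n-r)}$ commute modulo $D_\nu$.} Work modulo $D_\nu$, where $X(r,t)=0$ for $r+t>n$. The array $Z(r,t)=X(r,t)-X(t,r)$ is alternating, and its row $r$ has type $r$. If the rows of index less than $r$ vanish, then row $r$ vanishes outside $r<t\leq n-r$, so it is zero as before. Thus $Z=0$, and $Z(r,n-r)$ is the commutator in question.

Finally, $\bigoplus_kD_{(k,k)}$ is an ideal of $\bigoplus_k\cU_{(k,k)}$. Steps 2 and 3 apply in all degrees $(k,k)$ with $k\leq n$. In these degrees the quotient algebra is therefore generated by the $M_{(k,k)}$, and they commute. This is $S(\nu)$.
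\end{proof}

\subsection{The other degrees}
For $v$ homogeneous with $d=d(v)$, put $E^{(k)}v=\Psi_{\overline{d,d+k-1}}\cdot_0v$. These operators are the divided powers of the twisted derivation $Ev=e_0v-q^{2d}ve_0$. Hence
\begin{equation}\label{Leib}
E^{(k)}E^{(l)}=\qb{k+l}kE^{(k+l)},\qquad E^{(k)}(vv')=\sum_{s=0}^kq^{s(k-s+2d(v))}E^{(k-s)}(v)\,E^{(s)}(v').
\end{equation}
These identities hold in the free product of the two divided power algebras, which is torsion free. So they hold in its base changes and their graded quotients. Put $u_{r,k}=E^{(k)}e_1^{(r)}\in\cU$. It vanishes for $k>2r$.

Let $H\subset U_q^+$ be the $K$-subalgebra generated by the $u_{r,k}$, or equivalently by $u_{1,0},u_{1,1},u_{1,2}$. We use two results of Lusztig.
\begin{itemize}
\item[(L1)] $H$ has an anti-automorphism with $u_{r,k}\mapsto u_{r,2r-k}$. It is the braid operator $T'_{0,-1}$ followed by reversal of products \cite[Proposition 37.2.5]{L}.
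\item[(L2)] $H\cap U_q^+e_0=0$ \cite[Section 38.1]{L}.
\end{itemize}

\begin{prop}\label{prop:re}
$S(\nu)$ holds for $\nu=(m,n)$ with $m\neq n$.
\end{prop}
\begin{proof}
The anti-automorphism of $\cU$ exchanging $e_0^{(k)}$ and $e_1^{(k)}$ sends $M_{(m,n)}$ to $M_{(n,m)}$ and $D_{(m,n)}$ to $D_{(n,m)}$. The case $n=0$ is trivial. So we may assume $m>n>0$.

Let $\cT$ be the free $\cA$-algebra on symbols $\su_{r,k}$ of degree $(k,r)$, for $r\geq1$ and $0\leq k\leq2r$. The formulas
\[
E\su_{r,k}=[k+1]\su_{r,k+1},\qquad F\su_{r,k}=[2r-k+1]\su_{r,k-1}
\]
define Weyl modules for the divided power form of $U_q(sl_2)$, the weight being $2d$. Extend the action to $\cT$ by the coproduct $E\mapsto E\otimes1+q^{2d}\otimes E$, $F\mapsto F\otimes q^{-2d}+1\otimes F$. Let $\omega$ be the anti-automorphism of $\cT$ with $\su_{r,k}\mapsto\su_{r,2r-k}$. Then $F^{(k)}=\omega E^{(k)}\omega$.

By \eqref{Leib}, the homomorphism $\pi:\cT\to\cU$, $\su_{r,k}\mapsto u_{r,k}$, commutes with all $E^{(k)}$. Let $\cK$ be the kernel of the composite $\cT\to U_q^+$. It is stable under the $E^{(k)}$, under $\omega$ by (L1), and therefore under the $F^{(k)}$.

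\emph{Step 1: $\pi(\cK_\nu)=0$.} Let $w\in\cK_\nu$, of weight $h=2(m-n)>0$. For all large $k$,
\[
0=F^{(k)}E^{(k)}w=\sum_{t=0}^k\qb{-h}tE^{(k-t)}F^{(k-t)}w.
\]
For $t<k$ we have $\pi(F^{(k-t)}w)=0$, because $\cU$ embeds in $U_q^+$ in smaller total degrees. As $\qb{-h}k=\pm\qb{k+h-1}{h-1}$, it follows that $\qb a{h-1}\pi(w)=0$ for all large $a$. The $q$-Pascal rule lowers $h-1$ step by step to $0$, so $\pi(w)=0$.

\emph{Step 2: comparison of $\cU$ with $\cT$.} Let $\cN=\sum_{k\geq1}\cU e_0^{(k)}$. We have $e_0^{(k)}\pi(w)\equiv\pi(E^{(k)}w)$ modulo $\cN$. So $\pi(\cT)+\cN$ is a left ideal containing $1$, and it equals $\cU$. By induction on the degree, $\cU=\sum_{k\geq0}\pi(\cT)e_0^{(k)}$. Define $D'_\eta\subset\cT_\eta$ in the same way as $D_\eta\subset\cU_\eta$. We claim that
\begin{equation}\label{DD}
D_\eta=\pi(D'_\eta)+\cN_\eta\qquad\text{if }\mu(\eta)<1.
\end{equation}
The inclusion $\supset$ is clear. Conversely, let $vv'$ have degree $\eta$ with $\mu(v)<\mu(\eta)$. We may assume $v=\pi(w)e_0^{(k)}$ and $v'\equiv\pi(w')$ modulo $\cN$. Then $vv'\equiv\pi(w\,E^{(k)}w')$. Here $w$ has nonzero degree and $\mu(w)\leq\mu(v)<\mu(\eta)$, which proves \eqref{DD}.

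\emph{Step 3: reflection.} By Step 2, $\cU_\nu/D_\nu$ consists of the classes of the $\pi(w)$, $w\in\cT_\nu$. If $m>2n$, then $\cT_\nu=0$ and we are done. Otherwise put $\eta=(2n-m,n)$. Then $|\eta|<|\nu|$, and $\eta$ is admissible exactly when $\nu$ is. By $S(\eta)$,
\[
\pi(\omega w)\equiv\gamma M_\eta\equiv\gamma u_{n,2n-m}\pmod{D_\eta}
\]
for some $\gamma\in\cA$, with $\gamma=0$ if $\nu$ is not admissible. By \eqref{DD} and (L2), $\omega w-\gamma\su_{n,2n-m}\in D'_\eta+\cK_\eta$. The map $\omega$ reverses both the order of the factors and the order of the slopes. Hence $w-\gamma\su_{n,m}\in D'_\nu+\cK_\nu$. By Step 1, $\pi(w)\equiv\gamma M_\nu$ modulo $D_\nu$.
\end{proof}

Propositions~\ref{prop:im} and~\ref{prop:re} complete the induction, and Theorem~\ref{thm:U} is proved.

\subsection{General parameters}
Define the standard monomials of $\cL$ by replacing $e_i^{(m)}$ with $W_i^{(m)}$.

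\begin{thm}\label{thm:int}
The standard monomials form an $\cR$-basis of $\cL$.
\end{thm}
\begin{proof}
Grade $\cL$ by $\deg W_i^{(m)}=m$ and $\deg b_i=\deg c_i=1$. By \eqref{red} and Theorem~\ref{thm:U}, the standard monomials span $\cL$ modulo the ideal $(b_0,c_0,b_1,c_1)$. By induction on the degree they span $\cL$.

Let $\mathbb F$ be an algebraic closure of the fraction field of $\cR$. By Lemma~\ref{lem:generic}, $\mathbb F\otimes\cL$ is a $q$-Onsager algebra, and rescaling the generators makes $b_ic_i=1$. Filter it by word length. By \cite[Theorem 4.4]{T2}, the associated graded algebra is $\mathbb F\otimes U_q^+$. The leading terms of the standard monomials are linearly independent there, by Theorem~\ref{thm:U}.
\end{proof}

\begin{cor}\label{cor:spec}
In the setting of Definition~\ref{def:spec}, $O_R=R\otimes_\cR\cL$ and $O_\zeta=\C\otimes_\cR\cL$. Thus $O_\zeta$ has the basis of standard monomials, and it depends only on the values of $b_i,c_i$ at $\zeta$. Moreover $W_i^{[N]}=Y_i+g_i(W_i)$, where $g_i\in R[x]$ has degree less than $N$.
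\end{cor}
\begin{proof}
Being free, $R\otimes\cL$ embeds in $\C(q)\otimes\cL=O_q$. For $s\geq1$, the function $[s]$ has a simple zero at $\zeta$ if $N$ divides $s$, and is a unit of $R$ otherwise. So for $0\leq t<N$, the product $x^t\phi_N^s$ is a unit multiple of $\phi_{t+sN}$ plus terms of lower degree. These products therefore form a basis of $R\otimes C$, and $R\otimes\cL$ is generated by the $W_i$ and $Y_i=W_i^{(N)}$. Finally, $P-[N]!\,\phi_N$ has degree less than $N$ and coefficients vanishing at $\zeta$. It is thus divisible by $[N]!$ in $R[x]$.
\end{proof}

\section{The algebra generated at a root of unity}
In this Section all scalars are evaluated at $q=\zeta$. We list the relations, first for $N=2$ and then for $N>2$, and prove that they are complete. Put
\[
\kappa_i=-\frac{N(\zeta-\zeta^{-1})}{[N-2]!}\,\bigl(b_i^N-c_i^N\bigr).
\]

\subsection{The defining relations}
The following relations are common to all $N\geq2$:
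\begin{gather}
P_i(W_i)=0,\qquad[Y_i,W_i]=0,\label{R1}\\
[Y_i,[Y_i,[Y_i,Y_j]]]=\kappa_i^2\,[Y_i,Y_j].\label{R2}
\end{gather}
For $N=2$, put $\lambda_i=-2\zeta(b_i-c_i)$. The mixed relations are
\begin{gather}
W_i[Y_i,W_j]+[Y_i,W_j]W_i=0,\qquad[Y_i-\lambda_iW_i,[Y_i,W_j]]=0,\label{R3}\\
[W_i,[Y_i-\lambda_iW_i,[Y_i,Y_j]]]=0.\label{R4}
\end{gather}
For $N>2$ there is one mixed relation for each $i$:
\begin{equation}\label{R5}
[Y_i,W_j]=\frac{(W_i-\theta^{(i)}_1)[W_i,W_j]-[3]\,[W_i,W_j](W_i-\theta^{(i)}_0)}{[2]\,[N-2]!}\ \prod_{t=1}^{N-2}\bigl(W_i-\theta^{(i)}_t\bigr).
\end{equation}

\begin{thm}\label{thm:main}
For all $b_i,c_i\in R$, the algebra $O_\zeta$ is generated by $W_0,W_1,Y_0,Y_1$, with the following defining relations:
\begin{itemize}
\item[(i)] for $N=2$, the relations \eqref{R1}, \eqref{R2}, \eqref{R3} and \eqref{R4};
\item[(ii)] for $N>2$, the relations \eqref{qDG}, \eqref{R1}, \eqref{R2} and \eqref{R5}.
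\end{itemize}
\end{thm}

By Corollary~\ref{cor:spec}, it is enough to prove the same statement for $\Lambda\otimes\cL$, with $\Lambda$ as in Lemma~\ref{lem:band}, and then to specialize the parameters. We begin with the spectrum of $Y_i$.

\begin{lem}\label{lem:floor}
In $\Lambda$ one has $\phi_N\ev k=\kappa\lfloor k/N\rfloor$ for all $k\in\Z$.
\end{lem}
\begin{proof}
From $bz+cz^{-1}-\theta_t=(z-\zeta^{2t})(b-cz^{-1}\zeta^{-2t})$ we get $P(bz+cz^{-1})=(z^N-1)(b^N-c^Nz^{-N})$. Differentiation at $z=\zeta^{2t}$ gives
\begin{equation}\label{Pprime}
(b\zeta^{2t}-c\zeta^{-2t})\,P'(\theta_t)=N(b^N-c^N).
\end{equation}
Write $k=t+sN$ with $0\leq t<N$, and let $q\to\zeta$ in $\phi_N(\theta_k)$. By \eqref{diff}, the factor $(\theta_k-\theta_t)/[N]$ tends to $s\zeta^N(\zeta-\zeta^{-1})(b\zeta^{2t}-c\zeta^{-2t})$. The product of the other factors tends to $P'(\theta_t)/[N-1]!$. Now use \eqref{Pprime} and $[N-1]=-\zeta^N$.
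\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the relations hold.} The relations \eqref{R1} hold in $\Lambda\otimes C_i$, since $P=[N]!\,\phi_N=0$ there. Put $\Delta=\phi_N(x)-\phi_N(y)$, so that $\Delta\cdot_iv=[Y_i,v]$. By Lemma~\ref{lem:band} and \eqref{ho}, an element $f$ annihilates $W_j$ if $f\ev{k,l}=0$ for $|k-l|\leq1$. It annihilates $Y_j$ if $f\ev{k,l}=0$ for $|k-l|\leq N$.

For $|k-l|\leq N$, Lemma~\ref{lem:floor} gives $\Delta\ev{k,l}\in\{0,\pm\kappa\}$. So $\Delta^3-\kappa^2\Delta$ annihilates $Y_j$, which is \eqref{R2}. For $|k-l|\leq1$, the only nonzero values of $\Delta$ are
\begin{equation}\label{jump}
\Delta\ev{sN,sN-1}=\kappa,\qquad\Delta\ev{sN-1,sN}=-\kappa\qquad(s\in\Z).
\end{equation}

Let $N=2$. Then $\theta_k=(-1)^k(b+c)$ and $\kappa=2\lambda(b+c)$. Both $x+y$ and $\Delta-\lambda(x-y)$ vanish at the points \eqref{jump}, which gives \eqref{R3}. Since $x-y$ vanishes for $|k-l|=2$, we also get \eqref{R4}.

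Let $N>2$, and put
\[
G=(x-y)\bigl(x-\theta_1-[3](y-\theta_0)\bigr)\prod_{t=1}^{N-2}(y-\theta_t).
\]
We must show that $G\ev{k,l}=[2][N-2]!\,\Delta\ev{k,l}$ for $|k-l|\leq1$. Both sides are unchanged by $(k,l)\mapsto(k+N,l+N)$, and both vanish if $k=l$ or $l\in\overline{1,N-2}$. By \eqref{diff}, the middle factor of $G$ is $x-\theta_1$ for $l=0$ and $x-\theta_{-2}$ for $l=-1$. Hence $G\ev{1,0}=G\ev{-2,-1}=0$, while
\[
G\ev{-1,0}=(\theta_1-\theta_{-1})P'(\theta_0),\qquad G\ev{0,-1}=-(\theta_0-\theta_{-2})P'(\theta_{-1}).
\]
By \eqref{diff} and \eqref{Pprime}, $(\theta_{l+1}-\theta_{l-1})P'(\theta_l)=-[2][N-2]!\,\kappa$ for every $l$. This agrees with \eqref{jump} and proves \eqref{R5}. The relation \eqref{qDG} is $p_1\cdot_iW_j=0$.

\emph{Step 2: reduction to $b_i=c_i=0$.} Let $B$ be the $\Lambda$-algebra defined by the listed relations. It is graded, with $Y_i$ of degree $N$ and $W_i,b_i,c_i$ of degree $1$. By Step 1 it maps to $\Lambda\otimes\cL$. As in Corollary~\ref{cor:spec}, the $x^t\phi_N^s$ with $t<N$ form a basis of $\Lambda\otimes C$. So \eqref{R1} is a presentation of $\Lambda\otimes C_i$, and the standard monomials are defined in $B$.

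By Theorem~\ref{thm:int}, it suffices to show that they span $B$. By the grading, it suffices that they span $B^0=B/(b_0,c_0,b_1,c_1)$. Write $e_i^{(n)}$ for the image of $W_i^{(n)}$ in $B^0$. By Theorem~\ref{thm:U} and symmetry, it remains to prove that $I_n^0\cdot_0e_1^{(n)}=0$ in $B^0$ for all $n$.

\emph{Step 3: the cases $n=1$ and $n=N$.} Let $\mathcal J_n\subset\C\otimes\Gamma$ be the ideal of those elements of $\C\otimes I_n^0$ that annihilate $e_1^{(n)}\in B^0$. Multiplication by $x^{(N)}$ turns a monic element of order $m$ into one of order $m+N$. Multiplication by $x$ turns it into one of order $m+1$, unless $N$ divides $m+1$. By \eqref{gen}, $\mathcal J_n=\C\otimes I_n^0$ as soon as $\mathcal J_n$ contains monic elements of the two orders
\[
2n+1\qquad\text{and}\qquad N\lceil(2n+1)/N\rceil.
\]
The elements used in Step 1 lie in $\Lambda\otimes I_n$ for $n=1$ or $n=N$, so their reductions lie in $\mathcal J_n$.

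Take $n=1$. For $N=2$, the elements $(x+y)\Delta$ and $\Delta^2$ are monic of orders $3$ and $4$. For $N>2$, the element $[2][N-2]!\,\Delta-G$ is monic of order $N$, because $G$ has degree $2$ in $x$. For $N>3$, the element $p_1$ is monic of order $3$. This settles $n=1$. In particular $E^{(k)}e_1=0$ for $k>2$.

Take $n=N$. The element $\Delta^3$ is monic of order $3N$. For $N=2$, the element $(x-y)\Delta^2$ is monic of order $5$. For $N>2$, the relation \eqref{R5} shows that $EY_1=[e_0,Y_1]$ is a linear combination of the $e_1^se_0e_1^{N-s}$. Since $e_0e_1=Ee_1+\zeta^{-2}e_1e_0$ and $e_1^N=0$, it is a linear combination of the $e_1^s(Ee_1)e_1^{N-1-s}$. By \eqref{Leib}, $E^{(k)}$ annihilates these products for $k>2(N-1)+1$. Therefore
\[
E^{(2N+1)}Y_1=E^{(2N)}EY_1=0,
\]
where we used $[2N+1]=1$. So $\mathcal J_N$ contains $\Psi_{\overline{-N,N}}$, which is monic of order $2N+1$. This settles $n=N$. In particular $E^{(k)}Y_1=0$ for $k>2N$.

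\emph{Step 4: general $n$.} If $n=t+sN$ with $0\leq t<N$, then $e_1^{(n)}$ is a scalar multiple of $e_1^tY_1^s$. By \eqref{Leib} and Step 3, $E^{(k)}e_1^{(n)}=0$ for all $k>2n$. Now \eqref{gen} gives $\mathcal J_n=\C\otimes I_n^0$.
\end{proof}

\begin{rem}
Consider a tridiagonal pair with eigenvalues $\theta_k^{(i)}$, and a basis in which the matrices of $W_i$ and $W_i^{[N]}$ are regular at $\zeta$. Their values at $\zeta$ define an $O_\zeta$-module, so they satisfy all the relations above. No condition on $c_i/b_i$, or on the form of $b_i,c_i\in R$, is needed.
\end{rem}

\subsection{The Onsager subalgebra}
Let $\mathfrak o$ be the complex Lie algebra with generators $y_0,y_1$ and relations \eqref{R2}. If $\kappa_0\kappa_1\neq0$, rescaling the generators identifies it with the Onsager algebra. Let $\iota:U(\mathfrak o)\to O_\zeta$ be the homomorphism with $y_i\mapsto Y_i$. Let $\mathfrak u\subset O_\zeta$ be the smallest subalgebra that contains $W_0,W_1$ and is stable under $\ad Y_0$ and $\ad Y_1$. For $N>2$ it is generated by $W_0,W_1$, because of \eqref{R5}.

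\begin{thm}\label{thm:smash}
There is a homomorphism $\mathrm{Fr}:O_\zeta\to U(\mathfrak o)$ with $W_i\mapsto\theta_0^{(i)}$ and $Y_i\mapsto y_i$. It satisfies $\mathrm{Fr}\circ\iota=\mathrm{id}$. The map $\mathfrak u\otimes U(\mathfrak o)\to O_\zeta$, $a\otimes z\mapsto a\,\iota(z)$, is bijective. Thus $O_\zeta$ is the smash product $\mathfrak u\rtimes U(\mathfrak o)$.
\end{thm}
\begin{proof}
The relations of Theorem~\ref{thm:main} are preserved by $\mathrm{Fr}$. They are also preserved by
\[
W_i\mapsto W_i\otimes1,\qquad Y_i\mapsto Y_i\otimes1+1\otimes y_i.
\]
Indeed, \eqref{R2} is a Lie relation. In the other relations, every term of the form $1\otimes z$ is removed by a commutator with some $W_k\otimes1$. We get a homomorphism $\delta:O_\zeta\to O_\zeta\otimes U(\mathfrak o)$, with $\delta(a)=a\otimes1$ for $a\in\mathfrak u$.

The space $\mathfrak u\,\iota(U(\mathfrak o))$ is stable under left multiplication by the generators, so it equals $O_\zeta$. Suppose that $\sum a_s\iota(z_s)=0$, with nonzero $a_s\in\mathfrak u$ and distinct PBW monomials $z_s$. Apply $\delta$ and take the coefficient of a longest $z_s$ in the second tensor factor. This gives $a_s=0$, a contradiction.
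\end{proof}

As a consequence we obtain a tensor product theorem of Steinberg type.

\begin{cor}
Every finite-dimensional irreducible $O_\zeta$-module has the form $V'\otimes V''$, with the action given by $\delta$. Here $V'$ is an $O_\zeta$-module that is irreducible over $\mathfrak u$, and $V''$ is an irreducible $\mathfrak o$-module. If $N>2$ and $\kappa_0\kappa_1\neq0$, then $W_0,W_1$ act on $V'$ as a cyclic tridiagonal pair in the sense of \cite{BGV}, some of the $N$ eigenspaces being possibly zero.
\end{cor}
\begin{proof}
Let $A$ be the image of $\mathfrak u$ in the endomorphisms of the module $V$. In characteristic zero, derivations of a finite-dimensional algebra preserve its radical and annihilate its central idempotents. Applied to $\ad Y_i$, this and the irreducibility of $V$ show that $A$ is simple. So $V=V'\otimes V''$ with $A=\operatorname{End}(V')\otimes1$.

Derivations of $A$ are inner, so $Y_i$ acts as $Y_i'\otimes1+1\otimes Y_i''$. Let $L'$ and $L''$ be the difference of the two sides of \eqref{R2}, evaluated on the $Y'_i$ and on the $Y''_i$ respectively. Then $L'\otimes1+1\otimes L''=0$. So $L'$ and $L''$ are scalars, and being traceless they vanish. The $Y_i''$ drop out of the other relations, which therefore hold on $V'$. Irreducibility of $V''$ follows from that of $V$.

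If $\kappa_i\neq0$, the roots of $P_i$ are distinct by \eqref{Pprime}, so $W_i$ is diagonalizable. Moreover $p_1\ev{k,l}\neq0$ unless $k-l\equiv0,\pm1\pmod N$. By \eqref{qDG}, $W_j$ maps the $l$-th eigenspace of $W_i$ into the sum of those with indices $l-1,l,l+1$ modulo $N$. For $N>2$ the pair generates $\mathfrak u$, so it acts irreducibly on $V'$.
\end{proof}

\section{The $N$-Onsager algebra revisited}
We finally turn to the conjecture of \cite{BGV}. For scalars $\sigma_0,\sigma_1$, denoted $\rho_i^{[N]}$ there, put $\Pi_{i,n}(T)=T\prod_{s=1}^n(T^2-s^2\sigma_i)$. The algebra $\mathcal B$ proposed at the end of \cite[Section 4]{BGV} has generators $W_i$ and $X_i$, the latter standing for $W_i^{[N]}$. In the factorized form used in the proofs there, its relations are \eqref{qDG} and
\begin{equation}\label{BGVrel}
P_i(W_i)=0,\quad p_{N-1}\cdot_iX_j=0,\quad\Pi_{i,1}(\ad X_i)W_j=0,\quad\Pi_{i,N}(\ad X_i)X_j=0,
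\end{equation}
all at $q=\zeta$. The last pair defines the $N$-Onsager algebra.

Let $a_n$ be the dimension of the span of the words of length at most $n$ in a finite generating set of an algebra. The algebra has \emph{exponential growth} if $\limsup a_n^{1/n}>1$. This property does not depend on the generating set.

\begin{thm}\label{thm:false}
For all $N\geq2$ and all values of the parameters, $\mathcal B$ is not isomorphic to $\mathcal M/(q-\zeta)\mathcal M$ for any $R$-subalgebra $\mathcal M\subset O_q$. The same holds if the relations $[W_i,X_i]=0$ are added.
\end{thm}
\begin{proof}
We first show that no finitely generated subalgebra of $\mathcal M/(q-\zeta)\mathcal M$ has exponential growth. The standard monomials are counted, by total degree, by the series
\[
\prod_{k\geq1}(1-t^{2k-1})^{-2}(1-t^{2k})^{-1},
\]
which converges for $|t|<1$. By Theorem~\ref{thm:int} and the grading of $\cL$, words of length at most $n$ in $W_0,W_1$ are combinations of standard monomials of degree at most $n$. So neither $O_q$ nor any finitely generated subalgebra of it has exponential growth over $\C(q)$. A linear dependence over $\C(q)$ between elements of $\mathcal M$ can be scaled so that its coefficients lie in $R$ and do not all vanish at $\zeta$. It therefore survives modulo $q-\zeta$, which proves the claim.

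It remains to show that $\mathcal B$ has exponential growth. Let $\mathfrak g$ be the Kac--Moody algebra of rank two with off-diagonal Cartan entries $-2N$, and with Chevalley generators $\mathsf e_i,\mathsf f_i$. As for the generalized Onsager algebras \cite{St}, consider
\[
X_i\mapsto\mathsf e_i+\tfrac14\sigma_i\mathsf f_i,\qquad W_i\mapsto\theta_0^{(i)}.
\]
Under the $i$-th copy of $sl_2$, each of $\mathsf e_j$ and $\mathsf f_j$ generates an irreducible module of dimension $2N+1$. On this module, $\mathsf e_i+\frac14\sigma_i\mathsf f_i$ has characteristic polynomial $\Pi_{i,N}$. So the last relation in \eqref{BGVrel} is satisfied. The other relations, and $[W_i,X_i]=0$, hold because the image of $W_i$ is a scalar root of $P_i$. We get a homomorphism $\mathcal B\to U(\mathfrak g)$.

For the principal grading, the components of degree $n$ of the images of the words of length $n$ in $X_0,X_1$ span $U(\mathfrak n^+)_n$. The algebra $U(\mathfrak n^+)$ has two generators and two defining relations, of degree $2N+2\geq6$ \cite[Theorem 9.11]{K}. By the Golod--Shafarevich inequality \cite{GS}, its Hilbert series $h(t)$ satisfies $h(t)(1-2t+2t^{2N+2})\geq1$ coefficientwise. The second factor is negative at $t=2/3$, so $h(2/3)$ diverges. Hence $\mathcal B$ has exponential growth.
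\end{proof}

\begin{thebibliography}{LLRZ}
\bibitem[BSa]{BSa} H. Bao and T. Sale, \emph{Quantum symmetric pairs at roots of $1$}, arXiv:1910.04393.
\bibitem[BSo]{BSo} H. Bao and J. Song, \emph{Symmetric subgroup schemes, Frobenius splittings, and quantum symmetric pairs}, arXiv:2212.13426.
\bibitem[B]{B} P. Baseilhac, \emph{Deformed Dolan--Grady relations in quantum integrable models}, Nuclear Phys. B 709 (2005).
\bibitem[BGV]{BGV} P. Baseilhac, A.M. Gainutdinov and T.T. Vu, \emph{Cyclic tridiagonal pairs, higher order Onsager algebras and orthogonal polynomials}, arXiv:1607.00606.
\bibitem[BK]{BK} P. Baseilhac and S. Kolb, \emph{Braid group action and root vectors for the $q$-Onsager algebra}, arXiv:1706.08747.
\bibitem[BV]{BV} P. Baseilhac and T.T. Vu, \emph{Analogues of Lusztig's higher order relations for the $q$-Onsager algebra}, arXiv:1312.3433.
\bibitem[CLW]{CLW} X. Chen, M. Lu and W. Wang, \emph{Serre--Lusztig relations for $\imath$quantum groups}, arXiv:2001.03818.
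\bibitem[Da]{Da} I. Damiani, \emph{A basis of type Poincar\'e--Birkhoff--Witt for the quantum algebra of $\widehat{sl}(2)$}, J. Algebra 161 (1993), 291--310.
\bibitem[DG]{DG} L. Dolan and M. Grady, \emph{Conserved charges from self-duality}, Phys. Rev. D 25 (1982).
\bibitem[GS]{GS} E.S. Golod and I.R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964).
\bibitem[K]{K} V.G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[LLRZ]{LLRZ} K. Lee, L. Li, D. Rupel and A. Zelevinsky, \emph{Greedy bases in rank $2$ quantum cluster algebras}, Proc. Natl. Acad. Sci. USA 111 (2014).
\bibitem[LXZ]{LXZ} Z. Lin, J. Xiao and G. Zhang, \emph{Representations of tame quivers and affine canonical bases}, arXiv:0706.1444.
\bibitem[LW]{LW} M. Lu and W. Wang, \emph{A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, arXiv:2009.04542.
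\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Re]{Re} M. Reineke, \emph{The Harder--Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003).
\bibitem[SZ]{SZ} J. Song and W. Zhang, \emph{Representations of quantum symmetric pairs at roots of unity}, arXiv:2601.19670.
\bibitem[St]{St} J.V. Stokman, \emph{Generalized Onsager algebras}, Algebr. Represent. Theory 23 (2020).
\bibitem[T1]{T1} P. Terwilliger, \emph{Two relations that generalize the $q$-Serre relations and the Dolan--Grady relations}, in: Physics and Combinatorics 1999, World Scientific, 2001.
\bibitem[T2]{T2} P. Terwilliger, \emph{The $q$-Onsager algebra and the positive part of $U_q(\widehat{\mathfrak{sl}}_2)$}, Linear Algebra Appl. 521 (2017); arXiv:1506.08666.
\bibitem[T3]{T3} P. Terwilliger, \emph{The Lusztig automorphism of the $q$-Onsager algebra}, arXiv:1706.05546.
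\bibitem[V]{V} T.T. Vu, \emph{The higher order $q$-Dolan--Grady relations and quantum integrable systems}, thesis, arXiv:1601.06253.
\bibitem[Z]{Z} H. Zhu, \emph{PBW bases and centralisers for the $q$-Onsager algebra}, arXiv:2607.10097.
\end{thebibliography}

\end{document}
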